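\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}

\newtheorem{teoABC}{Theorem}
\renewcommand{\theteoABC}{\Alph{teoABC}}
\newtheorem{corABC}[teoABC]{Corollary}
\newtheorem{proABC}[teoABC]{Proposition}

\theoremstyle{remark}
\newtheorem{eje}[teo]{Example}
\newtheorem{que}{Question}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
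\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Euler characteristics of $p$-adic analytic groups]{Euler
  characteristics of $p$-adic analytic groups without $p$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a compact $p$-adic analytic group without elements of
  order $p$, and let $M$ be a $\Z_p$-lattice on which $G$ acts with
  vanishing rational Lie algebra homology. The groups $H_i(G,M)$ are
  then finite. Totaro determined the alternating product of their
  orders when $G$ is sufficiently small.

  We remove the smallness condition. Whenever this Euler
  characteristic is forced to be independent of the choice of
  lattice, that is, whenever all centralisers in $G$ are infinite, we
  express it as an integral over $G$. If the Lie algebra of $G$ is
  insoluble, the integrand is an explicit function of eigenvalues,
  supported on the elements with $1$-dimensional centraliser.

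  In particular, the Euler characteristic is trivial for all compact
  open subgroups without $p$-torsion of connected reductive $p$-adic
  groups of rank at least $2$, for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Lazard's memoir~\cite{La65} reduces the homology of a compact $p$-adic
analytic group $G$, with coefficients in a $\Q_p$-vector space, to the
homology of its Lie algebra $\g$. For integral coefficients much less
is known, even about the simplest numerical invariant. Suppose that
$G$ is infinite and has no elements of order $p$, so that its
$p$-cohomological dimension is finite~\cite{La65,Se65}. Let $M$ be a
finitely generated $\Z_p$-module with a continuous action of $G$, and
put $V := \Q_p \otimes M$. We call $M$ \emph{acyclic} if $H_*(\g,V) =
0$; for semisimple $\g$ this just means that $V^{\g} = 0$. By Lazard's
theorem the groups $H_i(G,M)$ are then finite, and one defines the
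\emph{Euler characteristic}
$$
\chi(G,M) := \sum_i (-1)^i \, v \bigl( \lvert H_i(G,M) \rvert \bigr),
$$
where $v$ is the $p$-adic valuation.

The problem of computing $\chi(G,M)$ arose in the work of Coates and
Howson~\cite{CH97} on the Iwasawa theory of elliptic curves.
Serre~\cite{Se98} solved it for finite $M$. Vanishing theorems for
groups with suitable normal subgroups were obtained by Coates, Sujatha
and Wintenberger~\cite{CS99,CSW01} and by Wadsley~\cite{Wa10}. The
most general result, and the closest to ours, is due to
Totaro~\cite[Theorem~0.1]{To99}. If $\dim G \geq 2$, then $\chi(H,M)$
takes the same value on all \emph{sufficiently small} open subgroups
$H$ of $G$, and this value is $0$ when all centralisers in $\g$ have
dimension at least $2$. Totaro's method requires a valuation, in the
sense of Lazard, which is compatible with the module. It reaches many
natural groups when $p$ is large. However, a torsion-free group need
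not admit a valuation at all, and to our knowledge the problem has
remained open for such groups.

In the present paper we dispense with valuations on $G$. The results
are simplest under the following mild condition.
\begin{itemize}
\item[$(*)$] Either $\g$ is insoluble, or every element of $G$ fixes a
  non-zero vector in $\g/[\g,\g]$.
\end{itemize}

\begin{teoABC}\label{teo_A}
  Let $G$ be a compact $p$-adic analytic group without elements of
  order $p$ which satisfies $(*)$. If the centraliser of every element
  of $G$ has dimension at least $2$, then $\chi(G,M) = 0$ for every
  acyclic module~$M$.
\end{teoABC}

It is essential to consider centralisers in the group.
Example~\ref{swap} shows that Totaro's condition on $\g$ does not
suffice for large torsion-free groups.

\begin{corABC}\label{cor_B}
  One has $\chi(G,M) = 0$ for every acyclic module $M$ in each of the
  following cases.
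  \begin{enumerate}
  \item $G$ is a compact open subgroup without $p$-torsion of
    $\mathbf{G}(K)$, where $\mathbf{G}$ is a connected reductive group
    of absolute rank $\ell$ over a finite extension $K$ of $\Q_p$, and
    $\ell \, [K:\Q_p] \geq 2$.
  \item $G$ is a torsion-free $p$-adic analytic pro-$p$ group of
    dimension less than $p$, and all centralisers in $\g$ have
    dimension at least $2$.
  \end{enumerate}
\end{corABC}

\subsection{An integral formula}

Theorem~\ref{teo_A} is a special case of a general formula. An element
$g \in G$ of infinite order has a non-zero logarithm $\log g \in \g$,
which is fixed by $\Ad(g)$. Writing $\det'$ for the product of the
non-zero eigenvalues, we put
$$
f(g) := \sum_i (-1)^i \, v \Bigl( {\det}' \bigl( 1-g \mid \ext^i
(\g/\Q_p \log g) \otimes V \bigr) \Bigr).
$$
We also need a second number $\tau(g)$, defined in
Section~\ref{sec:torsion}. It is the valuation of the Reidemeister
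torsion of the generalised $1$-eigenspace of $g$ on the
Chevalley--Eilenberg complex $\ext \g \otimes V$. Let $N$ be the
product of the finitely many primes dividing the order of $G$, let
$\mu$ and $\varphi$ be the M\"obius and Euler functions, and let $dg$
be the normalised Haar measure.

\begin{teoABC}\label{teo_C}
  Let $G$ be a compact $p$-adic analytic group without elements of
  order $p$, and let $M$ be an acyclic module.
  \begin{enumerate}
  \item If every element of $G$ has infinite centraliser, then almost
    all elements of $G$ have infinite order and
    $$
    \chi(G,M) = \frac{N}{\varphi(N)} \sum_{k \mid N} \frac{\mu(k)}{k}
    \int_G \bigl( f(g^k) + \tau(g^k) \bigr) \, dg.
    $$
  \item If $G$ satisfies $(*)$, then all centralisers are infinite and
    the terms $\tau(g^k)$ vanish for almost all $g$. In particular,
    $\chi(G,M)$ is determined by the character of $V$.
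  \end{enumerate}
\end{teoABC}

For a pro-$p$ group satisfying $(*)$ the formula reads
$$
\chi(G,M) = \frac{1}{p-1} \int_G \bigl( p f(g) - f(g^p) \bigr) \, dg.
$$
The hypothesis in (1) is automatic for infinite pro-$p$ groups. In
general it is Serre's condition for $\chi(G,\cdot)$ to vanish on all
finite modules~\cite{Se98}. Without it, $\chi(G,M)$ need not be
determined by $V$.

\subsection{Cyclic extensions of uniform groups}

One step of our approach resembles the work of Gonz\'alez-S\'anchez and
Klopsch~\cite{GK09}, who showed that torsion-free $p$-adic analytic
pro-$p$ groups of dimension less than $p$ are saturable. They start
from a saturable open subgroup and climb up by cyclic extensions. The
absence of torsion guarantees that the Lie theory survives each step.
In higher dimensions saturability is lost. We show that enough of the
Lie theory still survives \emph{one} cyclic extension, of arbitrary
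length, of a deep uniform subgroup. By Artin's induction theorem, one
step is all that is needed.

\begin{proABC}\label{pro_D}
  Let $G$ be a compact $p$-adic analytic group without elements of
  order $p$, and let $M$ be an acyclic module which is free over
  $\Z_p$. Let $U$ be a uniform open normal subgroup acting trivially
  on $M/\bp M$, and put $U_n := U^{p^n}$. There exists $n_0 \geq 1$
  such that
  $$
  \chi(\langle g \rangle U_n, M) = f(g) + \tau(g)
  $$
  for all $n \geq n_0$ and all $g \in G$ whose image in $G/U_{n+1}$
  has order divisible by $p$.
\end{proABC}

Two ingredients are borrowed. The comparison of filtered
resolutions is Lazard's technique; it was applied to integral
questions in~\cite{To99} and~\cite{HKN}. The use of Reidemeister
torsion for Lie algebra complexes goes back to~\cite{To99}. Our proofs
do not rely on the main theorems of these two papers.

\subsection{Open questions}

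Two cases are not settled by our results.

\begin{que}
  Does Theorem~\ref{teo_A} hold for groups with soluble Lie algebra
  which violate $(*)$?
\end{que}

For such groups Theorem~\ref{teo_C}~(1) turns the question into one of
linear algebra, concerning the function $\tau$.

\begin{que}
  What is $\chi(G,M)$ if the groups $H_i(G,M)$ are finite although $M$
  is not acyclic, for instance if $G$ acts through a finite quotient?
\end{que}

\smallskip

\noindent
\textit{Organisation.} In Section~\ref{sec:torsion} we define
$\tau(g)$ and give a criterion for it to vanish. In
Section~\ref{sec:cyclic} we filter the completed group algebra of a
cyclic extension of a uniform group. Section~\ref{sec:resolutions}
contains the proof of Proposition~\ref{pro_D}. In
Section~\ref{sec:average} we deduce Theorems~\ref{teo_C} and
\ref{teo_A} and Corollary~\ref{cor_B}. Section~\ref{sec:examples}
gives two examples.

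\smallskip

\noindent
\textit{Notation.} The prime $p$ is arbitrary. We put $\bp := p$ for
odd $p$ and $\bp := 4$ for $p=2$, and we extend $v$ to
$\overline{\Q}_p$. Throughout, $G$ has dimension $d \geq 1$ and no
elements of order $p$, and $M$ is acyclic. Subgroups are closed, and
$\langle g \rangle$ is the closed subgroup generated by $g$. Every $g
\in G$ factorises as $g = st = ts$, where $s$ is a $p'$-element, of
finite order, and $\langle t \rangle$ is trivial or isomorphic to
$\Z_p$. We put $\log g := m^{-1} \log (g^m)$, where $m \geq 1$ is such
that all $m$th powers lie in a uniform open subgroup. If $g$ acts on a
finite dimensional space $E$, then $E^{[g]}$ denotes its generalised
$1$-eigenspace. For uniform groups we refer to~\cite{DDMS}.


\section{Torsion of complexes}\label{sec:torsion}

For $\Z_p$-lattices $J$ and $J'$ in the same $\Q_p$-vector space we
put $[J:J'] := v(\det a)$, where $a$ is a linear map with $aJ = J'$.
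Let $(E,\partial)$ be a bounded exact chain complex of finite
dimensional $\Q_p$-vector spaces. For a family $J$ of lattices $J_i
\subseteq E_i$, define
$$
\tor(E,J) := \sum_i (-1)^i \, [J_i \cap \ker \partial : \partial
J_{i+1}].
$$
If $\partial J \subseteq J$, this equals $\sum (-1)^i v(\lvert H_i(J)
\rvert)$. Since the index is additive in short exact sequences,
\begin{equation}\label{change}
  \tor(E,J) - \tor(E,J') = \sum_i (-1)^i \, [J_i : J'_i].
\end{equation}
Moreover, $\tor$ is additive in short exact sequences of exact
complexes, if the subcomplex and the quotient carry the induced
lattices. Indeed, by \eqref{change} it suffices to check this for
$\partial$-stable lattices, and then it follows from the long exact
homology sequence.

Now let $h$ be an operator of degree $+1$ on $E$ whose kernel equals
its image. We say that $J$ is \emph{adapted} to $h$ if $J_i = I_i
\oplus h I_{i-1}$, where each $I_i$ is a lattice in a complement of
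$\ker h$ in $E_i$. For two adapted families the right-hand side of
\eqref{change} telescopes to $0$. We denote the common value of
$\tor(E,J)$ by $\tor(E,\partial,h)$.

\begin{lem}\label{homotopy}
  Put $\Theta := \partial h + h \partial$.
  \begin{enumerate}
  \item If $\Theta$ is invertible, then $\tor(E,\partial,h) = \sum_i
    (-1)^i \, v(\det(\Theta \mid E_i/hE_{i-1}))$.
  \item If $\Theta = 0$, then $\tor(E,\partial,h) = 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $E' := \ker h$, and note that $\Theta$ commutes with $\partial$
  and $h$.

  (1) On $E'$ we have $h \partial = \Theta$. Hence $E_i = E'_i \oplus
  \partial E'_{i+1}$, and the second summand is the kernel of
  $\partial$. Choose lattices $J'_i \subseteq E'_i$. The family $J_i
  := J'_i \oplus \partial \Theta^{-1} J'_{i+1}$ is adapted, and
  $$
  [J_i \cap \ker \partial : \partial J_{i+1}] = [\Theta^{-1} J'_{i+1}
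  : J'_{i+1}] = v(\det(\Theta \mid E'_{i+1})).
  $$
  Finally, $h$ identifies $E_i/hE_{i-1}$ with $E'_{i+1}$.

  (2) Here $E'$ is a subcomplex, and $h$ identifies $E/E'$ with $E'$,
  up to a shift of degree and the sign of $\partial$. As $E$ is exact,
  $H_{i+1}(E') \cong H_i(E/E') \cong H_{i-1}(E')$ for all $i$. So the
  bounded complex $E'$ is exact. For an adapted family the
  contributions of $E'$ and $E/E'$ cancel.
\end{proof}

We apply this to the Chevalley--Eilenberg complex $C := \ext \g
\otimes V$. We normalise its differential as
\begin{multline}\label{CE}
  \partial (y_1 \wedge \dots \wedge y_k \otimes a) = \sum_i (-1)^{i+1}
  \, y_1 \wedge \dots \widehat{y_i} \dots \wedge y_k \otimes y_i a \\
  + \sum_{i<l} (-1)^{i+l+1} \, [y_i,y_l] \wedge y_1 \wedge \dots
  \widehat{y_i} \dots \widehat{y_l} \dots \wedge y_k \otimes a.
\end{multline}
For $y \in \g$ let $e_y$ be left exterior multiplication by $y$, and
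let $\theta_y$ be the diagonal action of $y$. Cartan's formula states
that $\partial e_y + e_y \partial = \theta_y$.

The group $G$ acts diagonally on the exact complex $C$. If $g$ has
infinite order and $x := \log g$, then $g$ commutes with $\partial$
and $e_x$, and we define
$$
\tau(g) := \tor(C^{[g]}, \partial, e_x).
$$
Observe that $\theta_x$ is nilpotent on $C^{[g]}$, being a multiple of
the logarithm of a unipotent operator.

\begin{pro}\label{tau}
  Let $g \in G$ and $x := \log g$. If $x \notin [\g,\g]$, or if $\ad
  x$ is not nilpotent, then $\tau(g) = 0$.
\end{pro}

\begin{proof}
  Let $\g = \g^{[g]} \oplus \g'$ be the Fitting decomposition with
  respect to $\Ad(g) - 1$. Then $x \in \g^{[g]}$ and
  \begin{equation}\label{fitting}
    C^{[g]} = \ext \g^{[g]} \otimes (\ext \g' \otimes V)^{[g]}.
  \end{equation}

  \smallskip

  \noindent \textit{Case 1:} $x \notin [\g,\g]$. Since $[\g,\g]$ is
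  $g$-invariant, there is a linear form $\lambda$ on $\g$ which
  vanishes on $[\g,\g] + \g'$ and satisfies $\lambda(x) = 1$.
  Contraction with $\lambda$ preserves $C^{[g]}$, anticommutes with
  $\partial$ and commutes with $\theta_x$. Its kernel $E'$ on
  $C^{[g]}$ is a subcomplex, and $C^{[g]} = E' \oplus e_x E'$. The map
  $e_x$ identifies $E'$ with $C^{[g]}/E'$, up to a shift of degree and
  the sign of $\partial$, and by Cartan's formula the connecting
  homomorphism is induced by $\theta_x$. Thus $\theta_x$ is both
  bijective and nilpotent on $H_*(E')$, so $E'$ is exact. For lattices
  of the form $I_i \oplus e_x I_{i-1}$ with $I_i \subseteq E'_i$, the
  contributions of $E'$ and $C^{[g]}/E'$ cancel.

  \smallskip

  \noindent \textit{Case 2:} $x \in [\g,\g]$ and $\ad x$ is not
  nilpotent. Let $\rho$ be the representation of $\g$ on $\g \oplus
  V$. In characteristic $0$ the derived algebra of a linear Lie
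  algebra is algebraic~\cite[Corollary~7.9]{Bo91}, so it contains the
  Jordan components of its elements. Hence the semisimple part of
  $\rho(x)$ equals $\rho(y)$ for some $y \in \g$. As $\rho(y)$
  commutes with $g$, we may replace $y$ by its component in
  $\g^{[g]}$. We have $y \neq 0$, and $\theta_y$ is the semisimple
  part of $\theta_x$. Therefore $\theta_y$ vanishes on $C^{[g]}$.

  If $y \in \Q_p x$, then Lemma~\ref{homotopy}~(2) gives $\tau(g) =
  0$. Otherwise \eqref{fitting} allows us to write $C^{[g]} = \ext
  (\Q_p x \oplus \Q_p y) \otimes E''$ as a graded space. For a graded
  lattice $J''$ in $E''$, the family $\ext (\Z_p x \oplus \Z_p y)
  \otimes J''$ is adapted to both $e_x$ and $e_y$. Hence $\tau(g) =
  \tor(C^{[g]},\partial,e_y) = 0$, again by Lemma~\ref{homotopy}~(2).
\end{proof}


\section{Cyclic extensions of uniform groups}\label{sec:cyclic}

In this section and the next, $M$ and $U$ are as in
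Proposition~\ref{pro_D}. Let $L := \log U$ be the Lie lattice of $U$,
so that $U_n = \exp(p^n L)$. The group $U_n$ acts trivially on $L/p^n
L$ and on $M/p^n M$, and
\begin{equation}\label{additive}
  \exp(y) \exp(y') \equiv \exp(y+y') \pmod{U_{2n}} \qquad \text{for
    $y,y' \in p^n L$.}
\end{equation}

The absence of $p$-torsion enters through the next lemma. It says that
a procyclic pro-$p$ subgroup which is not contained in $U$ meets $U$
in an isolated subgroup; cf.\ \cite[\S 3]{GK09}. The argument also
appears in~\cite[\S 2]{KS14}.

\begin{lem}\label{isolated}
  Let $t \in G$ with $\langle t \rangle \cong \Z_p$, and write
  $\langle t \rangle \cap U = \exp(p^j \Z_p x_1)$ with $j \geq 0$ and
  $x_1 \in L \setminus pL$. Then $t$ acts trivially on $L/p^j L$. If
  $j \geq 1$, then $t \in U_j$.
\end{lem}

\begin{proof}
  It suffices to show that $j \geq 1$ implies $t \in U$. If $t \notin
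  U$, there exists $a \in \langle t \rangle \setminus U$ with $a^p =
  \exp(p^j x_1)$. Then $\Ad(a)$ fixes $x_1$, so $a$ commutes with
  $\exp(p^{j-1} x_1) \in U$. Hence $a \exp(-p^{j-1} x_1)$ has order
  $p$, a contradiction.
\end{proof}

We fix constants which do not depend on the element under
consideration. Let $r$ be the maximum of $d$ and the rank of $M$, and
put
$$
\eps := \frac{1}{2r}, \qquad \kappa := \max_{l \geq 1} \bigl( v(l) -
(l-1)\eps \bigr), \qquad n_0 := \lceil \kappa \rceil + 7.
$$
Let $n \geq n_0$, and let $g = st$ be such that $t \notin U_{n+1}$.
Put $x := \log g = \log t$, and let $j$ and $x_1$ be as in
Lemma~\ref{isolated}. Then
\begin{equation}\label{depth}
  j \leq n \qquad \text{and} \qquad p^j x_1 \in \Z_p x.
\end{equation}
We have $\langle g \rangle U_n = \langle s \rangle \ltimes P$, where
$P := \langle t \rangle U_n$ is a pro-$p$ group.

\subsection{Weights}

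Let $B$ be a $\Z_p$-lattice of rank at most $r$ on which $\langle g
\rangle$ acts. The lattices $B_k := (t-1)^k B + pB$ descend from $B_0
= B$ to $B_r = pB$. For $m \in \Z$ and $0 \leq k < r$, give the
elements of $p^m B_k \setminus p^m B_{k+1}$ the weight $w := m +
2k\eps$. Then $s$ preserves weights, and $t-1$ raises them by at least
$2\eps$. A basis $(a_i)$ of $B$ adapted to the flag $(B_k/pB)$ has
weights in $[0,1)$ and is \emph{orthogonal}, which means that $w(\sum
c_i a_i) = \min (v(c_i) + w(a_i))$. We equip $V$ with the weights
obtained from $B = M$.

As the order of $s$ is prime to $p$, we can write $L = \Z_p x_1 \oplus
Q$ with $Q$ invariant under $s$. Let $\bar t$ denote the action of $t$
on $Q \cong L/\Z_p x_1$. We apply the construction to $B = p^n Q$ and
add $2$ to all weights. This yields an orthogonal basis $z_2, \dots,
z_d$ of $p^n Q$ with weights $\omega_i \in [2,3)$. Put $\omega_1 :=
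\eps$, and let
$$
W := \Z_p \eta \oplus p^n Q,
$$
where $\eta$ is a new orthogonal basis vector of weight $\omega_1$,
fixed by $s$. Exterior and tensor products carry the induced weights.
All weights lie in the discrete set $\eps \Z$. By
Lemma~\ref{isolated},
\begin{equation}\label{Adt}
  \Ad(t) z_i \in \bar t z_i + p^{n+j} \Z_p x_1 \qquad \text{for $2
    \leq i \leq d$.}
\end{equation}

\subsection{The completed group algebra}

Put $\Lambda := \Z_p[[P]]$ and $u_i := \exp z_i$, and let
$$
b_1 := t-1, \qquad b_i := u_i - 1 \quad \text{for $2 \leq i \leq d$.}
$$
The elements $\exp(p^n x_1), u_2, \dots, u_d$ form an ordered basis of
the uniform group $U_n$, and the first of them generates $\langle t
\rangle \cap U_n$. Hence $(a_1,\dots,a_d) \mapsto t^{a_1} u_2^{a_2}
\cdots u_d^{a_d}$ is a homeomorphism from $\Z_p^d$ onto $P$. By
Mahler's theorem, every element of $\Lambda$ is uniquely of the form
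$\sum_\alpha c_\alpha b^\alpha$, with $c_\alpha \in \Z_p$ and
$b^\alpha := b_1^{\alpha_1} \cdots b_d^{\alpha_d}$. We define
$$
w \Bigl( \sum_\alpha c_\alpha b^\alpha \Bigr) := \min_\alpha \Bigl(
v(c_\alpha) + \sum_i \alpha_i \omega_i \Bigr).
$$

\begin{pro}\label{graded}
  The function $w$ is a complete ring filtration of $\Lambda$,
  invariant under conjugation by $s$. The graded ring is the
  commutative polynomial ring
  $$
  \gr \Lambda = \F_p[\varpi, \beta_1, \dots, \beta_d]
  $$
  in the symbols $\varpi$ of $p$ and $\beta_i$ of $b_i$. The
  $\F_p[\varpi]$-linear map $\gr W \to \gr \Lambda$ given by $\eta
  \mapsto \beta_1$ and $z_i \mapsto \beta_i$ commutes with $s$.
\end{pro}

\begin{proof}
  Let $F_\nu$ be the closed span of all products $p^m b_{i_1} \cdots
  b_{i_k}$, with factors in any order, such that $m + \omega_{i_1} +
  \dots + \omega_{i_k} \geq \nu$. These ideals form a ring filtration.
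  They shrink to $0$, because they lie in increasing powers of the
  maximal ideal. The elements $a \in P$ with $a - 1 \in F_\nu$ form a
  subgroup, which equals $P$ for $\nu = \eps$.

  For $c \in \Z_p$ and $l \geq 1$ we have $v(\binom{c}{l}) \geq v(c) -
  v(l)$. So the binomial expansion shows that $a^{p^n} - 1 \in
  F_{n-\kappa}$ for all $a \in P$. Consequently $a - 1 \in F_7$ for
  all $a \in P^{p^n}$. As $\omega_i \geq 2$ for $i \geq 2$, it also
  shows that $u_i^c - 1 \equiv c b_i$ modulo $F_{v(c) + \omega_i +
    \eps}$. The group $P^{p^n}$ contains $U_{2n}$ and $\exp(p^{n+j}
  \Z_p x_1)$. In view of \eqref{additive} we obtain, for $z = \sum c_i
  z_i \in p^n Q$ and $c \in \Z_p$,
  \begin{equation}\label{symbol}
    \exp(z + c p^{n+j} x_1) - 1 \equiv \sum_{i \geq 2} c_i b_i
    \pmod{F_{w(z) + \eps} + F_7}.
  \end{equation}

  Let $i,l \geq 2$. The commutator of $u_i$ and $u_l$ lies in
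  $U_{2n}$, so $b_i b_l - b_l b_i \in F_7$. The commutator $t u_i
  t^{-1} u_i^{-1}$ is congruent to $\exp(\Ad(t) z_i - z_i)$ modulo
  $U_{2n}$. Since $w(\bar t z_i - z_i) \geq \omega_i + 2\eps$, it
  follows from \eqref{Adt} and \eqref{symbol} that $b_1 b_i - b_i b_1
  \in F_{\omega_i + 2\eps}$. Thus
  $$
  b_i b_l - b_l b_i \in F_{\omega_i + \omega_l + \eps} \qquad
  \text{for all $1 \leq i,l \leq d$.}
  $$
  A product of weight $\nu$ can therefore be reordered modulo $F_{\nu
    + \eps}$. By iterating and passing to the limit, we see that
  $F_\nu$ is the closed span of the ordered monomials $p^m b^\alpha$
  of weight at least $\nu$. So $(F_\nu)$ is the filtration defined by
  $w$. Uniqueness of the expansions now gives the description of $\gr
  \Lambda$.

  Finally, $s$ fixes $b_1$, and $s u_i s^{-1} = \exp(\Ad(s) z_i)$ with
  $\Ad(s) z_i \in p^n Q$ of weight $\omega_i$. The assertions about
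  $s$ follow from \eqref{symbol}.
\end{proof}

Let $A$ be the completion of $\Q_p \otimes \Lambda$ with respect to
$w$. This is an augmented Banach algebra with $\gr A =
\F_p[\varpi^{\pm 1}, \beta_1, \dots, \beta_d]$, on which $s$ acts.

\begin{lem}\label{module}
  \begin{enumerate}
  \item The action of $\Lambda$ makes $V$ a filtered $A$-module, and
    the $\beta_i$ act as zero on $\gr V$.
  \item There is a homomorphism of Lie algebras $\g \to A$, $y \mapsto
    y_A$, which is equivariant for $\langle g \rangle$ and induces the
    given action of $\g$ on $V$. Moreover, $x_A$ is the logarithm of
    $t$ in $A$, and $(z_i)_A$ has symbol $\beta_i$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) On $V$ the element $b_1$ raises weights by at least $2\eps >
  \omega_1$. For $i \geq 2$ we have $b_i M \subseteq p^n M$, so $b_i$
  raises weights by at least $n - 1 > \omega_i$.

  (2) Since $w(a-1) \geq \eps$ for $a \in P$, the logarithm series
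  defines a continuous map $\log_A \colon P \to A$. Put $y_A := p^{-k}
  \log_A (\exp(p^k y))$ for large $k$. This map is well defined,
  continuous, $\Q_p$-homogeneous and equivariant. The sum and the
  bracket of $y,y' \in \g$ are the limits of
  $$
  p^{-k} \log (a_k a'_k) \qquad \text{and} \qquad p^{-2k} \log (a_k
  a'_k a_k^{-1} {a'_k}^{-1}),
  $$
  where $a_k := \exp(p^k y)$ and $a'_k := \exp(p^k y')$. By the
  Hausdorff formula in $A$, the same expressions with $\log_A$
  converge to $y_A + y'_A$ and $[y_A,y'_A]$. Hence $y \mapsto y_A$ is
  a homomorphism. The remaining claims follow from the logarithm
  series, using $\omega_i \geq 2$ for the last one.
\end{proof}


\section{Two resolutions}\label{sec:resolutions}

We keep the notation of Section~\ref{sec:cyclic}. We construct two
resolutions with the same graded complex. The first computes the
integral homology of $P$, and the second is given by explicit
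formulae.

We use two standard facts about complete filtered modules with weights
in $\eps \Z$; cf.\ \cite[V~(2.1)]{La65}. A complex whose graded
complex is exact is \emph{strictly exact}, that is, exact at every
level of the filtration. A filtered map from a free module with an
orthogonal basis lifts along every strict surjection. The Koszul
complex of $\beta_1, \dots, \beta_d$ is regarded as having underlying
module $\gr (\ext W \otimes \Lambda)$, or $\gr (\ext W \otimes A)$. By
Proposition~\ref{graded} it is an $s$-equivariant resolution of $\gr
\Z_p$, respectively $\gr \Q_p$.

\begin{lem}\label{X}
  The right $\Lambda$-module $X := \ext W \otimes \Lambda$ admits a
  filtered differential which commutes with the diagonal action of
  $s$, induces the Koszul differential on $\gr X$, and makes $X$ a
  resolution of $\Z_p$.
\end{lem}

\begin{proof}
  Suppose that $X_i \to \dots \to X_0 \to \Z_p \to 0$ has been
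  constructed and is strictly exact. Let $Z$ be the kernel of its
  first map. Then $\gr Z$ is the image of the next Koszul
  differential. Lift the images of an orthogonal basis of $\ext^{i+1}
  W$ to elements of $Z$ of the same weights. Average the resulting map
  $\ext^{i+1} W \to Z$ over $\langle s \rangle$, which does not change
  its graded map, and extend it $\Lambda$-linearly. By completeness
  this gives a strict surjection $X_{i+1} \to Z$. For $i = d$ we have
  $\gr Z = 0$, and the process stops.
\end{proof}

For the second resolution we start from the complex of right
$A$-modules $C_A := \ext \g \otimes A$, with the
differential~\eqref{CE}. Put $e := e_x$, and let $\gamma := \Ad(t)
\otimes t$ be the diagonal action of $t$, which commutes with
$\partial$ and $e$. The eigenvalues of $\Ad(t)$ are congruent to $1$,
and $w(t-1) > 0$. Hence the series
$$
\psi := \sum_{l \geq 1} \frac{(-1)^{l-1}}{l} (\gamma - 1)^{l-1}
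$$
converges to an operator on $C_A$. By Cartan's formula and
Lemma~\ref{module}~(2),
\begin{equation}\label{cartan}
  \partial e + e \partial = \log \gamma = (\gamma - 1) \psi.
\end{equation}

We modify $C_A$ so that $\gamma - 1$ takes over the role of $\log
\gamma$. Let $Y$ be the direct sum of two copies $\iota(C_A)$ and
$h(C_A)$ of $C_A$, the second with degrees raised by one, modulo the
relations
\begin{equation}\label{relations}
  h(ec) = 0, \qquad \iota(ec) = h(\psi c) \qquad \text{for $c \in
    C_A$.}
\end{equation}
Define
$$
D \iota(c) := \iota(\partial c), \qquad D h(c) := \iota((\gamma-1)c) -
h(\partial c).
$$
Then $D^2 = 0$, and $D$ respects the relations. Indeed, by
\eqref{cartan},
\begin{align*}
  D h(ec) & = \iota(e(\gamma-1)c) - h(\psi(\gamma-1)c) + h(e \partial
  c), \\
  D \bigl( \iota(ec) - h(\psi c) \bigr) & = - \iota(e \partial c) +
  h(\psi \partial c),
\end{align*}
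and both right-hand sides vanish by \eqref{relations}.

Put $B := \ext (p^n Q) \otimes_{\Z_p} A$. Then $C_A = B \oplus eB$,
and so $Y = \iota(B) \oplus h(B)$. We identify $Y$ with $\ext W
\otimes A$ by matching $\iota(b)$ with $b$, and $h(b)$ with $\eta
\wedge b$, for $b \in B$. The diagonal action of $s$ commutes with
$D$.

\begin{lem}\label{Y}
  The differential $D$ is filtered and induces the Koszul differential
  on $\gr Y$. In particular, $Y$ is a strictly exact resolution of
  $\Q_p$.
\end{lem}

\begin{proof}
  On $B \cong C_A/eC_A$ the operator $\gamma - 1$ induces $(\bar t -
  1) \otimes t + 1 \otimes b_1$. The first summand raises weights by
  at least $2\eps$, and the second by $\eps$. So the operator induced
  by $\psi$ lowers weights by at most $\kappa$, and \eqref{relations}
  gives
  \begin{equation}\label{loss}
    w(\iota(eb)) \geq w(b) + \eps - \kappa \qquad \text{for $b \in
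      B$.}
  \end{equation}

  Let $b = z_{i_1} \wedge \dots \wedge z_{i_k} \otimes 1$. By
  Lemma~\ref{module}~(2), the first sum in \eqref{CE} induces the
  Koszul differential of $b$. In the second sum a factor $z_i \wedge
  z_l$, of weight less than $6$, is replaced by
  $$
  [z_i,z_l] \in p^{2n} L \subseteq p^n (p^n Q) + p^n \Z_p x;
  $$
  here we use \eqref{depth}. By \eqref{loss} and $n - \kappa \geq 7$,
  these terms have weight greater than $w(b)$ in $Y$. This deals with
  $D \iota(b)$, and likewise with the term $h(\partial b)$ in $D
  h(b)$.

  By \eqref{Adt} and \eqref{depth} we can write
  $$
  (\gamma - 1) b = (1 \otimes b_1) b + ((\bar t - 1) \otimes t) b + e
  b',
  $$
  where $b' \in B$ has weight at least $w(b) + n - 3$. The images of
  the last two terms under $\iota$ have weight greater than $w(b) +
  \eps = w(h(b))$. The first term has symbol $b \beta_1$, as required.
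\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_D}]
  The complexes $X \otimes_\Lambda A$ and $Y$ are strictly exact
  resolutions of $\Q_p$ on the same filtered module $\ext W \otimes
  A$. Hence the identity of $\Q_p$ lifts to a filtered chain map $F
  \colon X \otimes_\Lambda A \to Y$. After averaging, $F$ commutes
  with $s$. The map $\gr F$ is an endomorphism of the Koszul
  resolution which lifts the identity, so it is homotopic to the
  identity.

  Now tensor with $V$ and put $E := Y \otimes_A V$. By
  Lemma~\ref{module}~(1), the Koszul differential becomes zero after
  tensoring with $\gr V$. So the filtered endomorphism of $\ext W
  \otimes V$ induced by $F$ is the identity on the associated graded
  space. Taking $s$-invariants, we obtain an isomorphism of complexes
  $$
  (X \otimes_\Lambda V)^s \longrightarrow E^s,
  $$
  given in each degree by an automorphism of $(\ext^i W \otimes V)^s$
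  whose determinant is a unit.

  The complex $(X \otimes_\Lambda M)^s$ computes $H_*(\langle g
  \rangle U_n, M)$, because the order of $s$ is prime to $p$. Its
  underlying family of lattices $(\ext W \otimes M)^s$ is adapted to
  exterior multiplication by $\eta$. By \eqref{change} we conclude
  that
  \begin{equation}\label{reduction}
    \chi(\langle g \rangle U_n, M) = \tor(E^s, D, \eta).
  \end{equation}

  The complex $E$ has the presentation \eqref{relations} with $C$ in
  place of $C_A$. The element $g$ acts on it, commuting with $D$ and
  $\eta$, and on $E^s$ it acts as $\gamma$. From $\eta \iota = h$ and
  $\eta h = 0$ we obtain
  $$
  D \eta + \eta D = \gamma - 1, \qquad E/\eta E \cong C/eC = \ext
  (\g/\Q_p x) \otimes V.
  $$
  Write $E^s = E^{[g]} \oplus E'$, where $\gamma - 1$ is invertible on
  $E'$. Outside the $s$-invariants, no eigenvalue $\lambda$ of $g$ is
  congruent to $1$, so that $v(1-\lambda) = 0$ for such eigenvalues.
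  Therefore Lemma~\ref{homotopy}~(1) gives $\tor(E',D,\eta) = f(g)$.

  On $C^{[g]}$ the operator $\psi$ is unipotent, and $\iota e = \eta
  \iota \psi$. Hence the chain map $\iota \colon C^{[g]} \to E^{[g]}$
  is an isomorphism. It sends a family $I_i \oplus e I_{i-1}$ adapted
  to $e$ to the family $\iota I_i \oplus \eta \iota \psi I_{i-1}$. As
  $\psi$ has determinant $1$ on each graded piece of
  $C^{[g]}/eC^{[g]}$, the latter has index $0$, in each degree,
  relative to the adapted family $\iota I_i \oplus \eta \iota
  I_{i-1}$. Thus $\tor(E^{[g]},D,\eta) = \tau(g)$, and
  \eqref{reduction} completes the proof.
\end{proof}


\section{Averaging over cyclic subgroups}\label{sec:average}

In the present section we pass from the groups $\langle g \rangle U_n$
to $G$. In the first three lemmas we assume that every element of $G$
has infinite centraliser. Equivalently, every $p'$-element fixes a
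vector in $L \setminus pL$. The first lemma is due to
Serre~\cite{Se98}; we include a proof for completeness.

\begin{lem}\label{finite}
  If $M$ is finite, then $\chi(G,M) = 0$.
\end{lem}

\begin{proof}
  We may assume that $pM = 0$ and that $U$ acts trivially on $M$. Let
  $\Pi$ be a finite resolution of $\Z_p$ by finitely generated
  projective $\Z_p[[G]]$-modules. Then $\Pi_U \otimes M$ is a complex
  of projective $\F_p[G/U]$-modules, and its homology is $H_*(U,M) =
  \ext (L/pL) \otimes M$ by \cite[V~(2.2.6), (2.2.7)]{La65}. Every
  $p'$-element has the eigenvalue $1$ on $L/pL$, so the alternating
  sum of the Brauer characters is zero. Projective modules are
  determined by their Brauer characters. Hence the even and odd parts
  of $\Pi_U \otimes M$ are isomorphic, and their coinvariants have the
  same dimension.
\end{proof}

Thus $\chi(G,M)$ depends only on $V$, and the same holds for open
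subgroups of $G$. From now on we take $M$ to be free over $\Z_p$, and
we choose $U$ and $n_0$ as in Proposition~\ref{pro_D}.

\begin{lem}\label{artin}
  For every $n \geq 0$,
  $$
  \chi(G,M) = \frac{N}{\varphi(N)} \sum_{k \mid N} \frac{\mu(k)}{k}
  \int_G \chi(\langle g^k \rangle U_n, M) \, dg.
  $$
\end{lem}

\begin{proof}
  Put $\Gamma := G/U_n$. We claim the following form of Artin's
  induction theorem:
  \begin{equation}\label{induction}
    1_\Gamma = \frac{1}{\lvert \Gamma \rvert} \sum_{g \in \Gamma}
    \frac{N}{\varphi(N)} \sum_{k \mid N} \frac{\mu(k)}{k}
    \Ind_{\langle g^k \rangle}^\Gamma 1.
  \end{equation}
  Let $\xi$ be a rational linear combination of permutation
  characters, so that $\xi(g)$ depends only on $\langle g \rangle$.
  The inner product of $\xi$ with $\Ind_{\langle g^k \rangle}^\Gamma
  1$ is the mean of $\xi$ on $\langle g^k \rangle$. By inclusion and
  exclusion, the sum of these means with weights $\mu(k)/k$ is $\xi(g)
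  \varphi(N)/N$. So both sides of \eqref{induction} have the same
  inner product with $\xi$. Taking $\xi$ to be their difference proves
  the claim.

  After clearing denominators and moving negative terms across,
  \eqref{induction} yields two permutation lattices which are
  isomorphic over $\Q_p$. By Lemma~\ref{finite}, their tensor products
  with $M$ have the same Euler characteristic. Now apply Shapiro's
  lemma.
\end{proof}

Let $S_n$ be the set of elements of $G$ whose image in $G/U_n$ has
order prime to $p$.

\begin{lem}\label{small}
  There is a constant $c$ such that, for all $n \geq n_0$,
  \begin{enumerate}
  \item the set $S_n$ has measure at most $c p^{-n}$;
  \item $\lvert \chi(\langle s \rangle U_n, M) \rvert \leq cn$ for
    every $p'$-element $s$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By the Schur--Zassenhaus theorem, $G$ has finitely many conjugacy
  classes of $p'$-elements. So it is enough to consider the class of a
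  single element $s$. Choose $x \in L \setminus pL$ fixed by $s$, and
  put $t := \exp x$.

  (1) The centraliser of $sU_n$ in $G/U_n$ contains the element $tU_n$
  of order $p^n$. Hence the conjugates of $sU_n$ cover a set of
  measure at most $p^{-n}$.

  (2) Put $g_n := s t^{p^n}$. Proposition~\ref{pro_D} gives
  $\chi(\langle s \rangle U_n, M) = f(g_n) + \tau(g_n)$. The
  eigenvalues $\lambda$ of $t$ on $C$ are congruent to $1$ modulo
  $\bp$, so $v(\lambda^{p^n} - 1) = v(\lambda - 1) + n$ whenever
  $\lambda \neq 1$. It follows that $f(g_n)$ is an affine function of
  $n$, and that $C^{[g_n]}$ does not depend on $n$. Since $\log g_n =
  p^n x$, formula \eqref{change} shows that $\tau(g_n)$ is affine in
  $n$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo_C}~(1)]
  The elements of finite order lie in every $S_n$, so they form a null
  set. Put $\Phi := f + \tau$, fix a divisor $k$ of $N$, and let $n
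  \geq n_0$. If $g \notin S_n$, then $g^k \notin S_{n+1}$, by
  Lemma~\ref{isolated} and because $p^2 \nmid k$. Hence
  Proposition~\ref{pro_D} gives
  $$
  \chi(\langle g^k \rangle U_n, M) = \Phi(g^k) \qquad \text{for $g
    \notin S_n$.}
  $$
  In particular, $g \mapsto \Phi(g^k)$ is locally constant and bounded
  on $G \setminus S_n$.

  If $g = st \in S_n$, then $\langle g^k \rangle U_n = \langle s^k
  \rangle U_n$, and the left-hand side has absolute value at most
  $cn$. If $g = st \in S_m \setminus S_{m+1}$ with $m \geq n_0$, then
  $t^k \in U_{m'} \setminus U_{m'+1}$ for some $m' \in \{m,m+1\}$, and
  Proposition~\ref{pro_D} gives
  $$
  \lvert \Phi(g^k) \rvert = \lvert \chi(\langle s^k \rangle U_{m'}, M)
  \rvert \leq c(m+1).
  $$
  By Lemma~\ref{small}~(1), the function $g \mapsto \Phi(g^k)$ is
  integrable, and
  $$
  \int_G \bigl\lvert \chi(\langle g^k \rangle U_n, M) - \Phi(g^k)
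  \bigr\rvert \, dg \leq c^2 n p^{-n} + \sum_{m \geq n} c^2 (m+1)
  p^{-m}.
  $$
  The right-hand side tends to $0$ as $n \to \infty$, and the theorem
  follows from Lemma~\ref{artin}.
\end{proof}

We now drop the assumption on centralisers and bring in
condition~$(*)$.

\begin{lem}\label{null}
  Suppose that $G$ satisfies $(*)$. Then
  $$
  Z := \{ g \in G \mid \text{$\log g \in [\g,\g]$ and $\ad (\log g)$
    is nilpotent} \}
  $$
  has measure zero, and every element of $G$ has infinite centraliser.
\end{lem}

\begin{proof}
  Choose $m \geq 1$ such that all $m$th powers lie in $U$. The map $g
  \mapsto \log g = m^{-1} \log(g^m)$ is analytic, so $Z$ is locally
  the zero set of finitely many convergent power series. The zero set
  of a non-zero power series is null. Hence it suffices to show that
  $Z$ has no interior point.

  \smallskip

  \noindent \textit{Case 1:} every $g \in G$ fixes a non-zero vector
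  of $\g/[\g,\g]$. Given $g$, represent such a vector by an
  arbitrarily small $y \in L$. The logarithm on $U$ is additive modulo
  $[\g,\g]$. Expanding $(g \exp y)^m$, we find that $\log(g \exp y)
  \equiv \log g + y$ modulo $[\g,\g]$. So $g$ and $g \exp y$ cannot
  both lie in $Z$.

  \smallskip

  \noindent \textit{Case 2:} $\g$ is insoluble. Let $\mathfrak{m}$ be
  the quotient of $\g$ by its radical. All derivations of
  $\mathfrak{m}$ are inner, so the map $G \to
  \Aut(\mathfrak{m})(\Q_p)$ is open. If $Z$ had an interior point,
  then $\sigma^m$ would be unipotent for all $\sigma$ in a non-empty
  open subset of $\Aut(\mathfrak{m})(\Q_p)$. By Zariski density this
  would hold on a whole connected component of the algebraic group
  $\Aut(\mathfrak{m})$. Over $\overline{\Q}_p$, this component
  contains an automorphism $\sigma$ which preserves a Borel subalgebra
  and a Cartan subalgebra of it. Then $\sigma$ preserves the grading
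  by heights of roots. For $a \neq 0$, compose $\sigma$ with the inner
  automorphism which multiplies the part of height $i$ by $a^i$. This
  multiplies the eigenvalues on the part of height $1$ by the
  arbitrary number $a$, a contradiction.

  \smallskip

  Finally, an element with finite centraliser is a $p'$-element $s$
  such that $\Ad(s) - 1$ is invertible on $L$. Then $\Ad(g) - 1$ is
  invertible for all $g \in sU$. As $\Ad(g)$ fixes $\log g$, this
  gives $sU \subseteq Z$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo_C}~(2) and of
  Theorem~\ref{teo_A}]
  If $g \notin Z$, then $g^k \notin Z$ for all $k \geq 1$, and
  $\tau(g^k) = 0$ by Proposition~\ref{tau}. Together with
  Lemma~\ref{null} this proves Theorem~\ref{teo_C}~(2).

  If $g$ has infinite order and its centraliser has dimension at least
  $2$, then $g$ has the eigenvalue $1$ on $\g/\Q_p \log g$. So $g$ has
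  the same eigenvalues, with multiplicities, on the even and the odd
  part of $\ext (\g/\Q_p \log g) \otimes V$. Hence $f(g) = 0$, and
  Theorem~\ref{teo_A} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_B}]
  In case (1), every centraliser in $\mathbf{G}$ has dimension at
  least $\ell$ over $K$, and $\mathbf{G}$ acts trivially on
  $\g/[\g,\g]$. In case (2), the group $G$ is saturable by
  \cite[Theorem~A]{GK09}, so that $\Ad(g) = \exp(\ad (\log g))$ for
  all $g \in G$. Hence $g$ acts trivially on $\g/[\g,\g]$ and on the
  centraliser of $\log g$ in $\g$. A non-zero soluble Lie algebra is
  not perfect, so $(*)$ holds in both cases and Theorem~\ref{teo_A}
  applies.
\end{proof}


\section{Examples}\label{sec:examples}

Both conclusions of Totaro's theorem fail for large torsion-free
groups. We write $\Gamma_n$ for the kernel of $\SL_2(\Z_p) \to
\SL_2(\Z/p^n\Z)$. It is convenient to record eigenvalues with
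multiplicities as formal sums of symbols $[\lambda]$, in the group
ring of $\overline{\Q}_p^{\,*}$.

\begin{eje}\label{sl2}
  We show that $\chi(G,M)$ can be unbounded as $G$ runs through the
  torsion-free open subgroups of a fixed group.

  Let $M := \Sym^a(\Z_p^2)$ with $a \geq 1$, and let $g \in
  \SL_2(\Z_p)$ have eigenvalues $\lambda^{\pm 1}$ which are not roots
  of unity. The virtual eigenvalues occurring in $f(g)$ are
  \begin{multline}\label{weights}
    (1-[\lambda^2]) (1-[\lambda^{-2}]) \sum_{i=0}^a [\lambda^{a-2i}]
    \\
    = [\lambda^a] + [\lambda^{-a}] - [\lambda^{a+2}] -
    [\lambda^{-a-2}].
  \end{multline}
  Hence $f(g) = 2v(\lambda^a - 1) - 2v(\lambda^{a+2} - 1)$. If $G$ is
  an open subgroup which is trivial modulo $\bp$, then
  Theorem~\ref{teo_C} gives $\chi(G,M) = 2v(a) - 2v(a+2)$,
  independently of $G$, as predicted by Totaro's theorem.

  Now let $p = a = 3$, and let $\zeta$ be a primitive cube root of
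  unity. Let $g$ be multiplication on $\Z_3[\zeta] \cong \Z_3^2$ by an
  element $\lambda \neq \zeta$ of norm $1$ with $\lambda \equiv \zeta$
  modulo $3$. Then $1 \neq g^3 \in \Gamma_1$. If $g^3 \notin
  \Gamma_n$, the pro-$3$ group $\langle g \rangle \Gamma_n$ is
  torsion-free: its elements either lie in $\Gamma_1$ or have
  non-trivial cube modulo $\Gamma_n$. We apply
  Propositions~\ref{pro_D} and \ref{tau} inside one such group, and
  obtain for all large $n$
  $$
  \chi(\langle g \rangle \Gamma_n, M) = 2v(\lambda^3 - 1) - 1.
  $$
  This tends to infinity as $\lambda$ approaches $\zeta$. \hfill
  $\Diamond$
\end{eje}

\begin{eje}\label{swap}
  We construct a torsion-free group $G$ with $\g = \mathfrak{sl}_2
  \oplus \mathfrak{sl}_2$ and an acyclic module $M$ with $\chi(G,M)
  \neq 0$. All centralisers in $\g$ have dimension at least $2$.

  Let $p = 2$ and work in $\SL_2(\Z_2) \wr \langle \sigma \rangle$,
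  where $\sigma$ has order $2$. Let $M := \Sym^2(\Z_2^2) \otimes
  \Sym^2(\Z_2^2)$, with $\sigma$ exchanging the factors. Put $\lambda
  := 5$ and $g := (\mathrm{diag}(\lambda,\lambda^{-1}),1) \, \sigma$.
  For $n \geq 3$ the group $G_n := \langle g \rangle (\Gamma_n \times
  \Gamma_n)$ is torsion-free. Indeed, its elements either lie in
  $\Gamma_2 \times \Gamma_2$ or have non-trivial square modulo
  $\Gamma_n \times \Gamma_n$.

  The eigenvalues of $g$ on $\g/\Q_2 \log g$ are $-1$, $\pm \lambda$
  and $\pm \lambda^{-1}$. Those on $V$ are $\lambda^2$, $1$ and
  $\lambda^{-2}$, together with three pairs of opposite numbers.
  Multiplication by $1 - [-1]$ annihilates these pairs. So the virtual
  eigenvalues occurring in $f(g)$ are $1 - [-1]$ times the expression
  \eqref{weights} with $a = 2$. Since $v(\lambda^i + 1) = 1$ for all
  $i$, Propositions~\ref{pro_D} and \ref{tau} give for large $n$
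  $$
  \chi(G_n,M) = 2v(\lambda^2 - 1) - 2v(\lambda^4 - 1) = -2.
  $$
  In accordance with Theorem~\ref{teo_A}, the centraliser of $g$ has
  dimension~$1$. \hfill $\Diamond$
\end{eje}

\begin{thebibliography}{99}

\bibitem{Bo91} A.~Borel, \emph{Linear algebraic groups}, 2nd edition,
  Springer, New York, 1991.

\bibitem{CH97} J.~Coates and S.~Howson, Euler characteristics and
  elliptic curves, \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA} \textbf{94}
  (1997), 11115--11117.

\bibitem{CS99} J.~Coates and R.~Sujatha, Euler--Poincar\'e
  characteristics of abelian varieties, \emph{C.\ R.\ Acad.\ Sci.\
    Paris S\'er.\ I Math.} \textbf{329} (1999), 309--313.

\bibitem{CSW01} J.~Coates, R.~Sujatha and J.-P.~Wintenberger, On the
  Euler--Poincar\'e characteristics of finite dimensional $p$-adic
  Galois representations, \emph{Publ.\ Math.\ IH\'ES} \textbf{93}
  (2001), 107--143.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal,
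  \emph{Analytic pro-$p$ groups}, 2nd edition, Cambridge University
  Press, 1999.

\bibitem{GK09} J.~Gonz\'alez-S\'anchez and B.~Klopsch, Analytic
  pro-$p$ groups of small dimensions, \emph{J.\ Group Theory}
  \textbf{12} (2009), 711--734.

\bibitem{HKN} A.~Huber, G.~Kings and N.~Naumann, Some complements to
  the Lazard isomorphism, \emph{Compos.\ Math.} \textbf{147} (2011),
  235--262.

\bibitem{KS14} B.~Klopsch and I.~Snopce, A characterization of uniform
  pro-$p$ groups, \emph{Q.\ J.\ Math.} \textbf{65} (2014), 1277--1291.

\bibitem{La65} M.~Lazard, Groupes analytiques $p$-adiques,
  \emph{Publ.\ Math.\ IH\'ES} \textbf{26} (1965), 389--603.

\bibitem{Se65} J.-P.~Serre, Sur la dimension cohomologique des groupes
  profinis, \emph{Topology} \textbf{3} (1965), 413--420.

\bibitem{Se98} J.-P.~Serre, La distribution d'Euler--Poincar\'e d'un
  groupe profini, in: \emph{Galois representations in arithmetic
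    algebraic geometry}, London Math.\ Soc.\ Lecture Note Ser.\
  \textbf{254}, Cambridge University Press, 1998, 461--493.

\bibitem{To99} B.~Totaro, Euler characteristics for $p$-adic Lie
  groups, \emph{Publ.\ Math.\ IH\'ES} \textbf{90} (1999), 169--225.

\bibitem{Wa10} S.~Wadsley, Euler characteristics, Akashi series and
  compact $p$-adic Lie groups, \emph{Proc.\ Amer.\ Math.\ Soc.}
  \textbf{138} (2010), 3455--3465.

\end{thebibliography}

\end{document}
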